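# Short proofs of three theorems on plane rigidity matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyomkyn proved that every connected cubic graph other than $K_4$ and $K_{3,3}$ is independent in every 2-rigidity family, and that generic plane rigidity is the only such family in which $K_{3,3}$ is not a circuit. We prove each theorem in a few paragraphs from the matroid axioms. The first follows from one circuit elimination and a look at a shortest cycle. The second follows from one chain of rank inequalities. We also give a short proof of his theorem that Bernstein-orientable graphs are independent in the hyperconnectivity matroid in every characteristic.

## 1. Introduction

Graphs are finite and simple, and are identified with their edge sets. We write $K(U)$ for the complete graph on $U$.

A *2-rigidity family* $\mathcal M$ is a sequence of matroids $\mathcal M_n$ on $K_n$, for $n\ge2$, such that $\mathcal M_n$ has rank $2n-3$ and the independence of a graph depends only on its isomorphism type, not on its labelling or on $n$. These families were introduced by Kalai [K]. Every graph $G$ thus has an isomorphism-invariant rank $r(G)$, and

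$$r(K(U))=2|U|-3\qquad\text{for }|U|\ge2. \tag{1}$$

We say that $X$ *spans* $Y$ if $r(X\cup Y)=r(X)$.

A graph is *sparse* if any $m\ge2$ of its vertices induce at most $2m-3$ edges. The *generic rigidity family* $\mathcal R$ is the 2-rigidity family whose independent graphs are the sparse graphs [PG, L]. As in [T1], we take this as its definition.

### The theorems

The following three theorems are due to Tyomkyn [T1]. The first answers a question of Kalai [K, Problem 10.4].

**Theorem A.** *Every connected cubic graph other than $K_4$ and $K_{3,3}$ is independent in every 2-rigidity family.*

**Theorem B.** *In every 2-rigidity family $\mathcal M\ne\mathcal R$, the graph $K_{3,3}$ is a circuit.*

**Theorem C.** *A graph that has an orientation with no directed cycle and no alternating closed trail is independent in the 2-hyperconnectivity matroid in every characteristic.*

The terms in Theorem C are defined in Section 5. In characteristic 0, that theorem and its converse are due to Bernstein [B]. Its bipartite case in every characteristic is due to Brakensiek, Dhar, Gao, Gopi and Larson [BDGGL].

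### Previous proofs, and what is new

To my knowledge, the proofs in [T1] are the only earlier proofs of the three theorems in full. The later papers [DV, T2] quote results from [T1]. The contribution of this note is a simpler proof of each theorem.

* **Theorem A.** The proof in [T1] takes a minimal counterexample. It shows that this graph is 3-connected, using the 2-connectivity of circuits and a decomposition of circuits along 2-separations. It then finds a vertex without twins and uses Menger's theorem to build a smaller counterexample. Our proof needs no induction and none of these structural results. The new step is Lemma 2: in a cubic circuit, no vertex outside a cycle has exactly one neighbour on it.

* **Theorem B.** The proof in [T1] chooses a circuit that is extremal in three successive parameters. It excludes certain rigid subgraphs using the vertex suppression theorem for $\mathcal R$-bases, and then applies Zykov symmetrization. We replace all of this by the single chain of inequalities (2), applied to a smallest sparse circuit.

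* **Theorem C.** The proof in [T1] uses a sequence of lemmas on two-coloured orientations to find a monomial that occurs exactly once in a determinant. We instead degenerate the matrix to the incidence matrix of a forest.

Two ideas are borrowed from [T1]: duplicating a vertex of a circuit (there called the "tripling trick"), and the auxiliary forest of Section 5. No result of [T1] is assumed. From matroid theory we use only basic facts about bases, circuit elimination and submodularity.

## 2. Vertices of small degree

In Sections 2–4, fix a 2-rigidity family $\mathcal M$ with rank function $r$. The following standard lemma is the 0-extension property. We include its proof for completeness.

**Lemma 1.**

(a) *If $v$ has degree at least 2 in $G$, then $r(G)\ge r(G-v)+2$.*

(b) *Every circuit has minimum degree at least 3.*

(c) *A connected cubic graph is either independent or a circuit.*

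*Proof.* Let $|U|\ge2$ and $v\notin U$. By (1), a base of $K(U)$ extends to a base of $K(U\cup\{v\})$ by two edges $va,vb$. So adding $va$ and $vb$ to $K(U)$ raises the rank by 2. By symmetry this holds for all distinct $a,b\in U$. By submodularity it remains true with any subgraph of $K(U)$ in place of $K(U)$.

This gives (a). It also shows that attaching a new vertex of degree at most 2 preserves independence, which gives (b). Finally, a connected cubic graph has no nonempty proper subgraph of minimum degree 3, so (b) gives (c). ∎

## 3. Cubic graphs

**Lemma 2.** *Let $H$ be a cubic graph that is a circuit of $\mathcal M$, and let $Z$ be a cycle in $H$. Then no vertex outside $Z$ has exactly one neighbour on $Z$.*

*Proof.* Suppose that $v\notin V(Z)$ has exactly one neighbour $u$ on $Z$. Let $H'$ be the copy of $H$ in which $v$ is replaced by a new vertex $v'$, and let $e$ be an edge of $Z$. Both $H$ and $H'$ are circuits containing $e$, so there is a circuit $D\subseteq(H\cup H')-e$. By Lemma 1(b), $D$ has minimum degree at least 3.

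Every vertex of $Z$ other than $u$ has degree 3 in $H\cup H'$, so $D$ contains all or none of the edges at that vertex. Walking along $Z$ from $e$ to $u$ in both directions, we see that $D$ contains no edge of $Z$.

This leaves only the edges $uv$ and $uv'$ at $u$, so $u\notin V(D)$. That in turn leaves at most two edges at $v'$, so $v'\notin V(D)$. Hence $D\subseteq H-e$, which is impossible because $H$ is a circuit. ∎

**Proof of Theorem A.** Let $H$ be a dependent connected cubic graph. By Lemma 1(c), it is a circuit. Let $Z$ be any shortest cycle of $H$, and let $g$ be its length. Since $Z$ has no chord, each vertex of $Z$ has exactly one neighbour outside $Z$. By Lemma 2, it shares this neighbour with another vertex of $Z$.

If $g=3$, then all three vertices of $Z$ must have the same outside neighbour, so $H=K_4$.

Now let $g\ge4$. If two vertices at distance $k$ along $Z$ share an outside neighbour, then $H$ has a cycle of length $k+2$. Therefore

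$$g\le k+2\le g/2+2,$$

which forces $g=4$ and $k=2$. Since $Z$ was an arbitrary shortest cycle, opposite vertices of every 4-cycle have the same three neighbours.

Take such a pair $a,c$, with common neighbours $b_1,b_2,b_3$. Any two of these, $b_i$ and $b_j$, are opposite on the 4-cycle $a\,b_i\,c\,b_j$. So $b_1,b_2,b_3$ have the same three neighbours, and $H=K_{3,3}$. ∎

## 4. The role of $K_{3,3}$

**Lemma 3.** *Suppose that $K_{3,3}$ is independent. Let $v$ be a vertex of degree 3 in a circuit $C$, and let $T$ be the complete graph on the three neighbours of $v$. Then $C-v$ spans $T$.*

*Proof.* Put $X=C-v$. Let $v_1=v$, and let $v_2,v_3$ be new vertices. Let $S_i$ consist of the three edges from $v_i$ to $V(T)$. Each $X\cup S_i$ is a copy of $C$, so

$$r(X\cup S_i)=|C|-1=r(X)+2.$$

The graph $S=S_1\cup S_2\cup S_3$ is a copy of $K_{3,3}$. It is independent and has $9=r(K_6)$ edges, so it spans the complete graph on its six vertices. In particular, it spans $T$. Therefore

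$$r(X\cup T)+6\ \le\ r(X\cup T\cup S)\ =\ r(X\cup S)\ \le\ r(X)+6. \tag{2}$$

The first inequality is Lemma 1(a), applied to $v_1,v_2,v_3$ in turn. The last is submodularity, since each $S_i$ raises the rank of $X$ by 2. Hence $X$ spans $T$. ∎

**Proof of Theorem B.** Suppose that $K_{3,3}$ is not a circuit of $\mathcal M$. By Lemma 1(c), it is independent. By (1), every $\mathcal M$-independent graph is sparse. We prove the converse, which gives $\mathcal M=\mathcal R$.

If the converse fails, choose a sparse $\mathcal M$-circuit $C$ with as few vertices as possible. Then $\mathcal M$ and $\mathcal R$ agree on all graphs with fewer vertices than $C$. Since $C$ has average degree less than 4, Lemma 1(b) gives a vertex $v$ of degree 3.

By Lemma 3, $C-v$ spans in $\mathcal M$ the triangle $T$ on the neighbours of $v$. The graph $(C-v)\cup T$ has fewer vertices than $C$, so $C-v$ spans $T$ in $\mathcal R$ as well.

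Since $K_4$ is an $\mathcal R$-circuit, $T$ together with two of the edges at $v$ spans the third edge $e$ at $v$ in $\mathcal R$. Thus $C-e$ spans $e$ in $\mathcal R$. This contradicts the sparsity of $C$. ∎

## 5. Hyperconnectivity

Let $\mathbb F$ be a field, and let $x_1,y_1,\dots,x_n,y_n$ be indeterminates. For a graph $G$ on $\{1,\dots,n\}$, let $M(G)$ be the matrix with one row for each edge and two columns $i^+,i^-$ for each vertex $i$. The row of an edge $ij$ with $i<j$ has entries

$$x_j,\quad y_j,\quad -x_i,\quad -y_i\qquad\text{in columns}\qquad i^+,\ i^-,\ j^+,\ j^-,$$

and zeros elsewhere. The graph $G$ is independent in the *2-hyperconnectivity matroid* over $\mathbb F$ if these rows are linearly independent over $\mathbb F(x_1,y_1,\dots,x_n,y_n)$. This does not depend on the labelling of the vertices. Indeed, relabelling only permutes the rows, columns and indeterminates, and changes the signs of some rows.

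A closed trail in an oriented graph is *alternating* if it traverses its arcs alternately forwards and backwards.

**Proof of Theorem C.** The given orientation is acyclic, so we may label the vertices so that every arc $i\to j$ has $i<j$. Let $F$ be the bipartite graph with an edge $i^+j^-$ for each arc $i\to j$. A cycle in $F$ would give an alternating closed trail, so $F$ is a forest.

In $M(G)$, substitute $x_i=1$ and $y_i=t^i$, where $t$ is an indeterminate. Multiply each column $i^+$ by $t^i$, and divide each row $ij$ with $i<j$ by $t^i$. The four entries of that row become

$$1,\quad t^{j-i},\quad -t^{j-i},\quad -1 .$$

These are polynomials in $t$, and setting $t=0$ gives the signed edge–vertex incidence matrix of $F$. The rows of that matrix are independent over every field, because every nonempty subgraph of a forest has a leaf. None of our operations can increase the rank, so the rows of $M(G)$ are independent. ∎

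This degeneration is in the spirit of Bernstein's use of caterpillar trees in the tropical Grassmannian [B], but it needs no tropical geometry.

## 6. A remark on a fixed number of vertices

Theorems A–C are now proved in full. Tyomkyn also observes in [T1, §6] that his proof of Theorem B uses only one spare vertex, and so gives the following finite version.

> Let $n\ge6$, and take an isomorphism-invariant matroid on $K_n$ that satisfies (1) and in which $K_{3,3}$ is independent. Then it agrees with $\mathcal R$ on all graphs with at most $n-1$ vertices.

Dewar and Vermant [DV] showed that for every $n\ge13$ one cannot replace $n-1$ by $n$ here. Our Lemma 3 uses two spare vertices, but a small change recovers the finite version too.

Let $C$ be a sparse circuit on $m\le n-1$ vertices, and let $v$, $T$ and $X=C-v$ be as in Section 4. It suffices to show that $X$ spans $T$. The degree sum of $C$ is at most $4m-6$, so $C$ has at least six vertices of degree 3. One of them, $w$, is neither $v$ nor a neighbour of $v$.

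Let $C'$ be the copy of $C$ with $v$ replaced by a spare vertex $v'$. Eliminating an edge at $w$ from $C\cup C'$ gives a circuit $D$, which avoids $w$ by Lemma 1(b). The circuit $D$ contains both $v$ and $v'$, since otherwise it would be a proper subgraph of $C'$ or $C$. By Lemma 1(b), it contains all six edges at these two vertices.

The vertex $w$ is now free to serve as the second spare vertex. Put $Y=D-v'\subseteq C$, and let $S$ consist of the six edges from $\{v',w\}$ to $V(T)$. Adding to $Y$ the three edges of $S$ at either $v'$ or $w$ gives a copy of $D$. Moreover, $Y\cup S$ contains a copy of $K_{3,3}$ that spans $T$. As in (2),

$$r(Y\cup T)+4\le r(Y\cup T\cup S)=r(Y\cup S)\le r(Y)+4 .$$

So $Y$ spans $T$, and hence so does $C$. By Lemma 1(a),

$$r(X\cup T)+2\le r(C\cup T)=r(C)=r(X)+2 .$$

Thus $X$ spans $T$, and the proof of Theorem B finishes as before.

## References

[B] D. I. Bernstein, *Completion of tree metrics and rank 2 matrices*, Linear Algebra Appl. 533 (2017), 1–13.

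[BDGGL] J. Brakensiek, M. Dhar, J. Gao, S. Gopi and M. Larson, *Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes*, arXiv:2405.00778.

[DV] S. Dewar and J. Vermant, *Constructing pathological symmetric abstract rigidity matroids*, arXiv:2610.12036.

[K] G. Kalai, *Hyperconnectivity of graphs*, Graphs Combin. 1 (1985), 65–79.

[L] G. Laman, *On graphs and rigidity of plane skeletal structures*, J. Engrg. Math. 4 (1970), 331–340.

[PG] H. Pollaczek-Geiringer, *Über die Gliederung ebener Fachwerke*, Z. Angew. Math. Mech. 7 (1927), 58–72.

[T1] M. Tyomkyn, *On plane rigidity matroids*, arXiv:2602.11892.

[T2] M. Tyomkyn, *Linear matroid products: a synthetic approach*, arXiv:2609.16747.
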